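# Differentially Private Multi-Party Inner Products: Beyond One Bit per Party

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately $\mathsf M$ mutually distrustful parties, each holding $n$ bits, can estimate the inner product of their inputs. They may interact without limit over a broadcast channel, but the transcript must be $\epsilon$-differentially private (DP). Earlier work found the optimal protocol for one bit per party, and the order $\sqrt n$ of the error for two parties at constant $\epsilon$. We give a two-round protocol that cancels all first-order noise terms, and we prove converses for arbitrary protocols. For $\mathsf M=2$ we determine the trade-off exactly: the minimax mean squared error is $n/(\cosh^4(\epsilon/2)-1)+O(n^{3/4})$. This formula extends to approximate DP and unequal budgets. For general $\mathsf M$, our bounds give the exact exponential growth rate of the error in $\mathsf M$ at every $\epsilon$, and the tight order $n/\epsilon^{2\mathsf M-2}$ in the high-privacy regime. Interaction strictly helps for all $\mathsf M\ge2$ and all $\epsilon>0$.

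## I. Introduction

Suppose that $\mathsf M$ organizations each hold one binary attribute of the same $n$ individuals. They wish to estimate a joint statistic, such as a Hamming distance, a correlation, or the size of a union. Every such statistic is a linear combination of inner products, the highest-order one being
$$V=\sum_{i=1}^n\prod_{j=1}^{\mathsf M}A_{j,i},\qquad A_{j,i}\in\{\pm1\}.$$
A trusted curator can release $V$ under $\epsilon$-DP with error $O(1/\epsilon)$. Without a curator, an honest majority or computational assumptions, the error is much larger.

For two parties, McGregor et al. [1] showed that randomized response has error $O(\sqrt n)$ and that $\tilde\Omega(\sqrt n)$ is necessary. Haitner et al. [2] proved $\Omega(\sqrt n)$ for every constant $\epsilon$. These results do not identify the dependence on $\epsilon$, or say whether randomized response is the best protocol. Kairouz, Oh and Viswanath [3] solved the problem for any number of parties when each holds a *single* bit: non-interactive randomized response is optimal. They left open the case of several bits per party, including the role of interaction.

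We address this case using the idea behind Hu and Cadambe's work on DP secure multiplication [4], which builds on [5]. They split each multiplicand into a minimum mean squared error (MMSE) estimate and a residual, and cancel the terms of low order in the residuals. Their converse contracts the error against one test vector per multiplicand, and so obtains a product of single-variable errors. They treat one product of secret-shared inputs with a linear decoder. We carry the idea over to parties who hold their own inputs and run an arbitrary protocol.

For two parties, we prove that the minimax mean squared error satisfies
$$\frac{{\tt MSE}^*_n}{n}\longrightarrow\frac{1}{\cosh^4(\epsilon/2)-1}.\tag{1}$$
For large $\epsilon$ this decays as $16e^{-2\epsilon}$, whereas the usual randomized-response protocol gives $4e^{-\epsilon}$. For $\mathsf M$ parties, with $\theta=\tanh(\epsilon/2)$, we prove
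$$\frac{1}{\sqrt{2e}\,\mathsf M^{3/2}\theta^{2\mathsf M-2}}\;\le\;1+\frac{{\tt MSE}^*_n}{n}+o(1)\;\le\;\frac{1}{\theta^{2\mathsf M-2}\big(\theta^2+\mathsf M(1-\theta^2)\big)}.\tag{2}$$
The exact constant for $\mathsf M\ge3$ remains open. We know of no earlier lower bound for interactive protocols on $n$-bit inputs whose leading coefficient grows exponentially with $\mathsf M$.

*Related Work:* Distributed DP protocols were studied in [6], and two-party Boolean functions in [7]. The $\sqrt n$ barrier disappears under computational assumptions [8], and in a model with honest quantum parties [9]. We consider classical information-theoretic privacy. Rates for two-party correlation estimation, for non-interactive and one-way protocols, appear in [10]. The analogous problem under communication constraints is treated in [11]. When each attribute of each record is privatized separately, the cost of estimating a joint moment scales as $\epsilon^{-2\mathsf M}$ [12]. Interaction was recently shown to help in locally private subgraph counting [13].

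Several of our tools come from elsewhere. The residual correction is a one-step estimator in the statistical sense [14]. Conditioning two parties' inputs in opposite orders is standard in information complexity [15]. Inserting extra messages to bound posterior covariances, followed by a martingale analysis, is due to Girish, Sinha, Tal and Wu [16]. Our extra messages are linear tilts as in [17]. The simulation of a private bit from its randomized response is from [3], and the passage to worst-case inputs follows the Cramér–Rao method of [18]. The main new step is Lemma 4, which controls the leakage of the extra messages separately for each record.

*Notations:* We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. Vectors carry arrows and matrices are bold. Throughout, $\theta=\tanh(\epsilon/2)$. Constants in $O(n^{3/4})$ terms depend only on $\mathsf M$ and the privacy parameters.

## II. System Model and Main Results

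### A. System Model

There are $\mathsf M\ge2$ parties and $n$ records. Party $j$ holds $\vec A_j=(A_{j,1},\dots,A_{j,n})\in\{\pm1\}^n$.

A *protocol* is a finite tree of arbitrary size. At each node a designated party broadcasts a symbol, whose distribution depends on that party's input and the transcript so far. Public coins can be broadcast by any party. Private coins need not be remembered, since a party can resample them given its input and the transcript. The output $\tilde V$ is a function of the final transcript $\Pi$. This is the model of [1] for $\mathsf M=2$, and the broadcast model of [3] in general.

For every partial transcript $\pi$,
$$\mathbb P(\pi\mid\vec a_1,\dots,\vec a_{\mathsf M})=\prod_{j=1}^{\mathsf M}q_j(\pi\mid\vec a_j),\tag{3}$$
where $q_j$ is the product of the probabilities of party $j$'s symbols.

**Definition 1 (Differential privacy).** A protocol is $(\epsilon,\delta)$-DP for party $j$ if, for any two inputs that differ in one bit of $\vec A_j$, the corresponding transcripts satisfy
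$$\mathbb P(\Pi\in\mathcal B)\le e^\epsilon\,\mathbb P(\Pi'\in\mathcal B)+\delta\qquad\text{for all sets }\mathcal B.$$
It is $\epsilon$-DP if this holds for every party with $\delta=0$.

**Definition 2 (Mean squared error).** The ${\tt MSE}$ of a protocol is the maximum over inputs of $\mathbb E[(\tilde V-V)^2]$. Its infimum over $\epsilon$-DP protocols is denoted by ${\tt MSE}^*_n$.

### B. Main Results

For $\epsilon>0$, define
$$\kappa_{\rm ach}=\theta^{2\mathsf M}+\mathsf M\theta^{2\mathsf M-2}(1-\theta^2),\qquad \kappa_{\rm con}=\sqrt{2e}\,\mathsf M^{3/2}\theta^{2\mathsf M-2}.$$
We begin with achievability.

**Theorem 1.** For every $\mathsf M\ge2$ and $\epsilon>0$, there is a two-round $\epsilon$-DP protocol with
$${\tt MSE}\le n\left(\frac1{\kappa_{\rm ach}}-1\right)+O(n^{3/4}).$$

The proof is in Section IV. For two parties, this protocol is asymptotically optimal.

**Theorem 2.** For $\mathsf M=2$ and every $\epsilon>0$,
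$${\tt MSE}^*_n\ge n\left(\frac1{\kappa_{\rm ach}}-1\right)-O(n^{3/4})=\frac{n}{\cosh^4(\epsilon/2)-1}-O(n^{3/4}).$$

Theorems 1 and 2 give (1). The Hamming distance equals $(n-V)/2$, so its optimal error is one quarter of (1). The table compares the limiting value of ${\tt MSE}/n$ with two baselines. In the first, one party sends a randomized response and the other correlates it with its own input. The second averages this estimate over both directions.

| Protocol | Limit of ${\tt MSE}/n$ | $\epsilon=1$ | $\epsilon=2$ | $\epsilon=4$ |
|---|---|---|---|---|
| One direction | $1/\sinh^2(\epsilon/2)$ | 3.68 | 0.724 | 0.0760 |
| Average of both | $1/(2\sinh^2(\epsilon/2))$ | 1.84 | 0.362 | 0.0380 |
| Optimal | $1/(\cosh^4(\epsilon/2)-1)$ | 1.62 | 0.214 | 0.0050 |

Our second converse holds for any number of parties.

**Theorem 3.** For every $\mathsf M\ge2$ and $\epsilon>0$,
$${\tt MSE}^*_n\ge n\left(\frac1{\kappa_{\rm con}}-1\right)-O(n^{3/4}).$$

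Theorems 2 and 3 are proved in Section V. The gap between Theorems 1 and 3 is governed by
$$\frac{\kappa_{\rm con}}{\kappa_{\rm ach}}\le\sqrt{2e\mathsf M}\,\cosh^2(\epsilon/2).$$
For fixed $\epsilon$, the coefficient of $n$ is therefore $\coth(\epsilon/2)^{2\mathsf M+O(\log\mathsf M)}$ as $\mathsf M\to\infty$. For fixed $\mathsf M$, it is $\Theta(\epsilon^{-(2\mathsf M-2)})$ as $\epsilon\to0$. The second statement extends to every statistic that sums a function of the records.

**Corollary 1.** Let $g:\{\pm1\}^{\mathsf M}\to\mathbb R$ have degree $k\ge2$ as a multilinear polynomial. Let $R_n$ be the minimax mean squared error of $\epsilon$-DP protocols for $\sum_i g(A_{1,i},\dots,A_{\mathsf M,i})$. There are constants $c_g,C_g,\epsilon_g>0$ such that, for $\epsilon\le\epsilon_g$,
$$\frac{c_g}{\epsilon^{2k-2}}\le\liminf_{n\to\infty}\frac{R_n}n\le\limsup_{n\to\infty}\frac{R_n}n\le\frac{C_g}{\epsilon^{2k-2}}.$$

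For example, the sizes of the union and of the intersection of $\mathsf M$ sets have $k=\mathsf M$.

Call a protocol *non-interactive* if, after public coins are drawn, each party sends one message that depends only on its input, those coins and its own randomness.

**Proposition 1.** Every non-interactive $\epsilon$-DP protocol has ${\tt MSE}\ge n(\theta^{-(2\mathsf M-2)}-1)-O(n^{3/4})$.

Since $\kappa_{\rm ach}>\theta^{2\mathsf M-2}$, two rounds are strictly better than one for all large $n$. This contrasts with the one-bit result of [3]. Finally, the two-party formula extends to general budgets.

**Theorem 4.** Let $\mathsf M=2$, and require $(\epsilon_j,\delta_j)$-DP for party $j$, where $\epsilon_j>0$ and $\delta_j\in[0,1]$. Put
$$\sigma=\frac{(1-\delta_1-\delta_2)_+}{\cosh^2(\epsilon_1/2)\cosh^2(\epsilon_2/2)}.$$
The minimax mean squared error is $n\sigma/(1-\sigma)+O(n^{3/4})$.

Theorem 4 is proved in Appendix A. Corollary 1 and Proposition 1 are proved in Appendix B.

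## III. Illustrative Examples

This section gives intuition and is not used in the proofs.

### A. $\mathsf M=2$

Consider one record with uniform bits $A_1,A_2$. Each party broadcasts a randomized response $\tilde A_j$. The MMSE estimate of $A_j$ is $\hat A_j=\theta\tilde A_j$, and the residual $Z_j=A_j-\hat A_j$ has variance $1-\theta^2$. The two-multiplicand identity of [4] reads
$$A_1\hat A_2+\hat A_1A_2-\hat A_1\hat A_2=A_1A_2-Z_1Z_2 .$$
Party 1 knows the first term, party 2 knows the second, and the third is public.

Neither party can afford to release its term for a single record. Each can release the *sum* of its terms over all records, at a vanishing privacy cost and with noise $o(\sqrt n)$. The remaining error is $\sum_iZ_{1,i}Z_{2,i}$, of variance $n(1-\theta^2)^2$. Rescaling removes the bias on worst-case inputs and gives (1).

### B. $\mathsf M=3$

Expand $\prod_j(\hat A_j+Z_j)$. A party can evaluate a term whose only residual is its own. The error therefore consists of the terms with at least two residuals.

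A converse must also handle leakage that does not show in the posterior means. For example, a party may choose a secret random sign and broadcast the randomized response $\vec y$ of its input multiplied by that sign. The posterior mean of its input is then zero. The posterior covariance is $(1-\theta^2)\mathbf I+\theta^2\vec y\,\vec y^{\,T}$, which has an eigenvalue of order $n$. A little more information along $\vec y$ would move all $n$ means at once.

Our proof supplies that information for free whenever such an eigenvalue appears. It then shows that each record leaks only slightly more as a result.

## IV. Achievability: Proof of Theorem 1

### A. The Protocol

Let $\zeta=\min\{\epsilon/2,n^{-1/4}\}$ and $\theta'=\tanh((\epsilon-\zeta)/2)$. Let $\kappa'$ be $\kappa_{\rm ach}$ with $\theta'$ in place of $\theta$.

*Round 1.* Party $j$ broadcasts $\tilde A_{j,i}=\xi_{j,i}A_{j,i}$ for every $i$. The signs $\xi_{j,i}$ are independent with mean $\theta'$. Put $\hat A_{j,i}=\theta'\tilde A_{j,i}$.

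*Round 2.* Party $j$ computes
$$S_j=\sum_{i=1}^nA_{j,i}\prod_{l\ne j}\hat A_{l,i}\in[-n,n].$$
It adds Laplace noise of scale $2/\zeta$, clamps the result to $[-n,n]$, and broadcasts the nearest integer $\tilde S_j$.

The output is
$$\tilde V=\frac1{\kappa'}\Big(\sum_{j}\tilde S_j-(\mathsf M-1)\sum_{i}\prod_{j}\hat A_{j,i}\Big).$$

### B. Differential Privacy Analysis

Flip one bit of party $j$. Only the factor $q_j$ in (3) changes. The probability of party $j$'s first message changes by a factor of at most $(1+\theta')/(1-\theta')=e^{\epsilon-\zeta}$. With the first-round messages fixed, $S_j$ changes by at most $2$, so the probability of its second message changes by a factor of at most $e^\zeta$. The protocol is therefore $\epsilon$-DP.

### C. Accuracy Analysis

Fix the input and one record, and drop the index $i$. Put $X_j=\theta'\xi_j$, so that $\hat A_j=A_jX_j$. The contribution of this record, before the second-round noise and the scaling, is
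$$\sum_jA_j\prod_{l\ne j}\hat A_l-(\mathsf M-1)\prod_j\hat A_j=h\prod_jA_j,$$
where
$$h=\prod_jX_j+\sum_j(1-X_j)\prod_{l\ne j}X_l .$$
The $X_j$ are independent, and
$$\mathbb E X_j=\mathbb E X_j^2=\theta'^2,\qquad \mathbb E(1-X_j)=\mathbb E(1-X_j)^2=1-\theta'^2,\qquad\mathbb E[X_j(1-X_j)]=0.$$
Hence the $\mathsf M+1$ terms of $h$ are pairwise orthogonal, and the mean of each equals its second moment. This gives $\mathbb Eh=\mathbb Eh^2=\kappa'$. So $h\prod_jA_j/\kappa'$ is unbiased for $\prod_jA_j$, with variance $1/\kappa'-1$.

Different records use independent noise. Clamping cannot increase $|\tilde S_j-S_j|$, and rounding adds at most $1/2$. By the triangle inequality in $L^2$,
$$\sqrt{{\tt MSE}}\le\sqrt{n(1/\kappa'-1)}+\frac{\mathsf M}{\kappa'}\Big(\frac{2\sqrt2}{\zeta}+\frac12\Big).$$
Since $1/\kappa'=1/\kappa_{\rm ach}+O(\zeta)$, squaring proves Theorem 1. ∎

## V. Converse: Proof of Theorems 2 and 3

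In this section the input bits are independent and uniform. Nodes of the protocol that are reached with probability zero are deleted.

### A. Reduction to Uniform Inputs

The following two lemmas are proved in Appendix B.

**Lemma 1.** Let $\pi$ be a partial transcript of an $\epsilon$-DP protocol.

1. Each $q_j(\pi\mid\cdot)$ is positive, and changes by a factor of at most $e^\epsilon$ when one bit is flipped.
2. Given $\pi$, the vectors $\vec A_1,\dots,\vec A_{\mathsf M}$ are independent.
3. The conditional mean of any input bit, given $\pi$ and any set of other input bits, has absolute value at most $\theta$.

**Lemma 2.** Let $\mathcal C$ be a class of protocols that is closed under fixing the values of some records. Let $\kappa\in(0,1]$, and suppose that every protocol in $\mathcal C$, on any number $n$ of uniform records, satisfies
$$\mathbb E\big[\mathbb E[V\mid\Pi]^2\big]\le\kappa n.\tag{4}$$
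Then, with $t=1/\kappa-1$, every protocol in $\mathcal C$ has
$${\tt MSE}\ge nt-t(1+t+4\sqrt t)\,n^{3/4}.$$

The class of $\epsilon$-DP protocols is closed under fixing records. It therefore suffices to prove (4) with $\kappa=\kappa_{\rm ach}$ for $\mathsf M=2$, and with $\kappa=\kappa_{\rm con}$ in general. If $\kappa_{\rm con}>1$, Theorem 3 is trivial.

### B. Two Parties

Condition on $\Pi=\pi$ throughout this subsection. Define residuals in opposite orders:
$$W_{1,i}=A_{1,i}-\mathbb E[A_{1,i}\mid A_{1,1},\dots,A_{1,i-1}],$$
$$W_{2,i}=A_{2,i}-\mathbb E[A_{2,i}\mid A_{2,i+1},\dots,A_{2,n}].$$
The two inputs are independent. Hence the products $W_{1,i}W_{2,i}$ have mean zero, are pairwise orthogonal, and satisfy
$$\mathbb E[W_{1,i}W_{2,i}V]=\sum_{k}\mathbb E[W_{1,i}A_{1,k}]\;\mathbb E[W_{2,i}A_{2,k}].$$
The first factor vanishes for $k<i$, and the second for $k>i$. The term $k=i$ equals $\mathbb EW_{1,i}^2\,\mathbb EW_{2,i}^2$, which is also the squared norm of $W_{1,i}W_{2,i}$. Bessel's inequality gives
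$$\operatorname{Var}(V\mid\Pi=\pi)\ge\sum_i\mathbb EW_{1,i}^2\;\mathbb EW_{2,i}^2.\tag{5}$$
By Lemma 1, each factor is at least $1-\theta^2$.

Now average over $\pi$. Since $\mathbb EV^2=n$, we obtain (4) with
$$\kappa=1-(1-\theta^2)^2=\kappa_{\rm ach}.$$
Finally, $1-\theta^2=1/\cosh^2(\epsilon/2)$, so $1/\kappa-1=1/(\cosh^4(\epsilon/2)-1)$. This proves Theorem 2. ∎

### C. Any Number of Parties

Three orders cannot be pairwise opposite, so we need a different argument. Fix an $\epsilon$-DP protocol, and set
$$\lambda=\sqrt{2\mathsf M},\qquad\tau=\frac1{\sqrt{8\mathsf Mn}},\qquad\eta=\frac1{2\mathsf M-2}.$$

**The augmented execution.** We insert extra messages, called *probes*, which the protocol ignores. The joint law of the inputs and $\Pi$ is therefore unchanged. The *history* consists of the protocol symbols and probes so far. Let $\vec m_j$ and $\mathbf\Sigma_j$ be the mean and covariance of $\vec A_j$ given the history.

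After each protocol symbol of party $j$, repeat the following step while $\mathbf\Sigma_j$ has an eigenvalue $\lambda'>\lambda$. Choose a corresponding unit eigenvector $\vec v$, by a fixed rule. Party $j$ broadcasts a sign $B$ whose mean, given the history and the inputs, is
$$\tau\langle\vec v,\vec A_j-\vec m_j\rangle .\tag{6}$$
The square of (6) is at most $4\tau^2n=1/(2\mathsf M)$, so the probe is well defined.

Each symbol or probe multiplies the likelihood by a function of the sender's input alone. Hence the inputs remain independent given the history, and only the sender's posterior changes. Initially $\vec m_j=\vec0$ and $\mathbf\Sigma_j=\mathbf I$. It follows that
$$\mathbf\Sigma_l\preceq\lambda\mathbf I\quad\text{for all }l\ne j,\text{ whenever party }j\text{ transmits.}\tag{7}$$

Given the history, a probe is a uniform sign. It multiplies the posterior by $1+B\tau\langle\vec v,\vec A_j-\vec m_j\rangle$, so it changes the mean by
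$$\Delta\vec m_j=B\tau\mathbf\Sigma_j\vec v=B\tau\lambda'\vec v.\tag{8}$$
Thus the submartingale $\sum_j\|\vec m_j\|^2\le\mathsf Mn$ gains at least $\tau^2\lambda^2$ in expectation at every probe. The expected number of probes is therefore finite, and the execution ends almost surely. All processes below are bounded, so optional stopping applies.

Define
$$G=\mathbb E[V\mid\text{history}]=\sum_i\prod_jm_{j,i},\qquad u_{j,i}=\prod_{l\ne j}m_{l,i}.$$
Then $G=\langle\vec u_j,\vec m_j\rangle$ for every $j$.

**Lemma 3.** At the end of the execution, $\mathbb EG^2\le\lambda\sum_j\mathbb E\|\vec u_j\|^2$.

*Proof.* Consider
$$\Lambda=G^2+\sum_j\vec u_j^{\,T}(\mathbf\Sigma_j-\lambda\mathbf I)\vec u_j ,$$
and suppose that party $j$ transmits. The vector $\vec u_j$ does not change. The quantity
$$G^2+\vec u_j^{\,T}\mathbf\Sigma_j\vec u_j=\mathbb E[\langle\vec u_j,\vec A_j\rangle^2\mid\text{history}]$$
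therefore has expected change zero.

For $l\ne j$, the matrix $\mathbf\Sigma_l-\lambda\mathbf I$ does not change, and it is negative semidefinite by (7). The vector $\vec u_l$ is linear in $\vec m_j$, so its expected change is zero. By Jensen's inequality, the $l$-th term does not increase in expectation.

Hence $\Lambda$ is a supermartingale. It starts at zero, and $\mathbf\Sigma_j\succeq0$ at the end. ∎

We still have to bound the means, including the effect of the probes. The idea is that a probe raises $m_{j,i}^2$ by about $\lambda^2$ times as much as it raises the leakage about bit $i$. Since $m_{j,i}^2$ never exceeds that leakage, the probes can account for only a small part of it.

**Lemma 4.** For each party $j$ and record $i$, there is a bounded supermartingale $\Psi_{j,i}$ such that:

1. $\Psi_{j,i}$ changes only when party $j$ transmits;
2. $\Psi_{j,i}\ge m_{j,i}^2$ at all times;
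3. initially, $\Psi_{j,i}=(1+\eta)\theta^2$.

*Proof.* Write party $j$'s input as $(a,w)$, where $a$ is bit $i$ and $w$ lists the other bits. Let $q(a,w)$ be the product of the probabilities of its protocol symbols so far. Let $L(a,w)>0$ be the same product for its probes. Its posterior is proportional to $qL$.

For $s\in\{\pm1\}$, define
$$\tilde q(s,w)=\frac{q(1,w)+q(-1,w)}2+s\,\frac{q(1,w)-q(-1,w)}{2\theta}.$$
Lemma 1 gives $|q(1,w)-q(-1,w)|\le\theta\,(q(1,w)+q(-1,w))$, so $\tilde q\ge0$. Moreover, $\tilde q$ is linear in $q$, and
$$q(a,w)=\sum_{s}\frac{1+\theta as}2\,\tilde q(s,w).$$
We may therefore define a probability distribution
$$\nu(a,w,s)\propto\frac{1+\theta as}2\,\tilde q(s,w)\,L(a,w),$$
whose $(a,w)$-marginal is the posterior. One can think of $s$ as a randomized response to $a$, through which all protocol symbols access $a$. Put
$$\mu(w,s)=\mathbb E_\nu[a\mid w,s]=\frac{\sum_aa(1+\theta as)L(a,w)}{\sum_a(1+\theta as)L(a,w)},\qquad K=\mathbb E_\nu[\mu^2].$$
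The function $\mu$ does not depend on $q$. Since $m_{j,i}=\mathbb E_\nu\mu$, we have $m_{j,i}^2\le K\le1$. Initially $\mu=\theta s$, so $K=\theta^2$. Define
$$\Psi_{j,i}=(1+\eta)K-\eta\,m_{j,i}^2 .$$
Properties 1–3 hold. It remains to check the two kinds of transmission by party $j$.

*A protocol symbol.* Let $q_c$ be the updated value of $q$ when the next symbol is $c$. Then $q=\sum_cq_c$, and so $\tilde q=\sum_c\tilde q_c$. The symbol $c$ has conditional probability $\sum_{a,w}q_cL\big/\sum_{a,w}qL$. Hence $\nu$ is the average of its updated versions. Since $\mu$ is unchanged, $\mathbb E\Delta K=0$. Also $\mathbb E\Delta(m_{j,i}^2)\ge0$, so $\mathbb E\Delta\Psi_{j,i}\le0$.

*A probe.* Now $\nu$ is updated by Bayes' rule for an observation $B$ whose mean given $(a,w,s)$ is (6). Conditionally on $(w,s)$,
$$\operatorname{Cov}(a,B)=\tau v_i(1-\mu^2),\qquad\operatorname{Var}(B)\ge1-\frac1{2\mathsf M}.$$
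Because $B$ is binary, $\mathbb E[a\mid w,s,B]$ is affine in $B$. The expected increase of $\mu^2$ given $(w,s)$ is thus exactly $\operatorname{Cov}(a,B)^2/\operatorname{Var}(B)$. Averaging over $(w,s)$ gives
$$\mathbb E\Delta K\le\frac{2\mathsf M}{2\mathsf M-1}\,\tau^2v_i^2 .$$
On the other hand, (8) gives $\mathbb E\Delta(m_{j,i}^2)\ge\tau^2\lambda^2v_i^2$. Therefore
$$\mathbb E\Delta\Psi_{j,i}\le\tau^2v_i^2\left(\frac{2\mathsf M-1}{2\mathsf M-2}\cdot\frac{2\mathsf M}{2\mathsf M-1}-\frac{2\mathsf M}{2\mathsf M-2}\right)=0.\qquad∎$$

We can now finish the proof. The factors of $\prod_{l\ne j}\Psi_{l,i}$ are nonnegative, and at most one of them changes at each step. The product is therefore a supermartingale. At the end of the execution,
$$\mathbb Eu_{j,i}^2\le\mathbb E\prod_{l\ne j}\Psi_{l,i}\le\big((1+\eta)\theta^2\big)^{\mathsf M-1}\le\sqrt e\,\theta^{2\mathsf M-2}.$$
The transcript $\Pi$ is a function of the final history. Jensen's inequality and Lemma 3 give
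$$\mathbb E\big[\mathbb E[V\mid\Pi]^2\big]\le\mathbb EG^2\le\sqrt{2\mathsf M}\cdot\mathsf Mn\cdot\sqrt e\,\theta^{2\mathsf M-2}=\kappa_{\rm con}\,n .$$
This is (4), and Theorem 3 follows from Lemma 2. ∎

## VI. Conclusion

For two parties, cancelling the first-order residual terms is asymptotically optimal among all protocols. This determines the mean squared error of the two-party inner product and Hamming distance at every privacy level. For more parties, the same protocol has the optimal exponent in $\mathsf M$ and the optimal order in $\epsilon$.

Some questions remain. For $\mathsf M\ge3$, we have not determined whether $\kappa_{\rm ach}$ is the exact constant. Our converse for that case also assumes pure DP and a broadcast channel, and it would be useful to extend it to approximate DP and to private channels. Finally, our bounds concern mean squared error, whereas those of [1], [2] concern the probability of a large error. Sharp constants for that criterion are open.

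## Appendix A. Proof of Theorem 4

Write $\theta_j=\tanh(\epsilon_j/2)$.

*Achievability.* Modify Round 1 as follows. For each record, an independent public coin selects party 1 with probability $\delta_1$, party 2 with probability $\min\{\delta_2,1-\delta_1\}$, and otherwise nobody. A selected party announces its true bit, and then $\hat A_{j,i}=A_{j,i}$. All other bits are sent by randomized response at level $\epsilon_j-\zeta$, where $\zeta=\min\{\epsilon_1/2,\epsilon_2/2,n^{-1/4}\}$. Round 2 is unchanged.

A given bit of party $j$ is selected with probability at most $\delta_j$, independently of the input. For every outcome of the coins that does not select it, the analysis of Section IV-B applies. Hence the protocol is $(\epsilon_j,\delta_j)$-DP for party $j$.

In the accuracy analysis, $h=1-Q$ with $Q=(1-X_1)(1-X_2)$, where $X_j=1$ for a selected party. We have $\mathbb EQ=\mathbb EQ^2=\sigma'$, where $\sigma'$ is $\sigma$ evaluated at the budgets $\epsilon_j-\zeta$. So $\mathbb Eh=\mathbb Eh^2=1-\sigma'$, and Section IV-C applies with $\kappa'=1-\sigma'$.

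*Converse.* Inequality (5) uses only the factorization (3), so it still holds. Let $O=(\Pi,A_{1,1},\dots,A_{1,i-1})$ and $c=\mathbb E[A_{1,i}\mid O]$. The laws of $O$ given $A_{1,i}=\pm1$ have densities $1\pm c$ with respect to the law of $O$. They satisfy the $(\epsilon_1,\delta_1)$ inequality, by averaging Definition 1 over the other input bits.

Apply this inequality to the events $\{c>\theta_1\}$ and $\{c<-\theta_1\}$, and add the results:
$$(1+e^{\epsilon_1})\,\mathbb E(|c|-\theta_1)_+\le2\delta_1.$$
Thus $D=(|c|-\theta_1)_+/(1-\theta_1)$ lies in $[0,1]$ and satisfies $\mathbb ED\le\delta_1$. Checking the cases $|c|\le\theta_1$ and $|c|>\theta_1$ shows that $1-c^2\ge(1-\theta_1^2)(1-D)$. Consequently,
$$\mathbb E[W_{1,i}^2\mid\Pi]\ge(1-\theta_1^2)(1-d_1),\qquad d_1=\mathbb E[D\mid\Pi]\in[0,1],\qquad\mathbb Ed_1\le\delta_1.$$
The same holds for party 2. Since $(1-d_1)(1-d_2)\ge1-d_1-d_2$, inequality (5) gives $\mathbb E\operatorname{Var}(V\mid\Pi)\ge\sigma n$. Lemma 2 with $\kappa=1-\sigma$ completes the proof. ∎

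## Appendix B. Proofs of Technical Results

### A. Proof of Lemma 1

The probability of $\pi$ is a sum over complete transcripts, so it changes by a factor of at most $e^\epsilon$ when one bit is flipped. It is positive for some input, and therefore for all inputs. Cancelling the other factors in (3) proves part 1. Part 2 follows from (3) and the uniform prior.

Given $\pi$ and all other bits, the odds of a bit lie in $[e^{-\epsilon},e^\epsilon]$, so its mean lies in $[-\theta,\theta]$. Averaging over the bits that are not conditioned on proves part 3. ∎

### B. Proof of Lemma 2

Let $R$ be the ${\tt MSE}$ of the protocol. We may assume $R\le nt$. For $\rho\in[0,1]$, let $\mathbb E_\rho$ denote expectation when the records are i.i.d. with law
$$2^{-\mathsf M}\Big(1+\rho\prod_ja_j\Big).$$
Put $E=\tilde V-V$ and $U=V-n\rho$. The polynomial $b(\rho)=\mathbb E_\rho E$ satisfies $|b(\rho)|\le\sqrt R$. Differentiating the likelihood gives $\mathbb E_\rho[EU]=(1-\rho^2)b'(\rho)$ for $\rho<1$.

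Let $r=n^{-1/4}$. By the mean value theorem, some $\rho\in(0,r)$ has $|b'(\rho)|\le2\sqrt R/r$. Fix this $\rho$. Since $\mathbb E_\rho U^2\le n$,
$$\mathbb E_\rho(E-tU)^2\le R+4t^{3/2}n^{3/4}+t^2n.\tag{9}$$

The input can also be generated as follows. Mark each record independently with probability $\rho$. Draw marked records uniformly subject to $\prod_ja_j=1$, and draw unmarked records uniformly. Conditionally on the marked set and its values, we have a protocol in $\mathcal C$ on the uniform unmarked records.

Conditioning cannot increase the expected conditional variance. Hence (4) gives
$$\mathbb E_\rho\operatorname{Var}(V\mid\Pi)\ge(1-\rho)(1-\kappa)n .$$
Now $E-tU=(\tilde V+tn\rho)-(1+t)V$, and $(1+t)^2(1-\kappa)=t(1+t)$. Therefore
$$\mathbb E_\rho(E-tU)^2\ge t(1+t)(1-r)\,n.\tag{10}$$
Combining (9) and (10) proves the lemma. ∎

### C. Proof of Proposition 1

Let $\Pi'$ consist of the public coins and the messages of parties $1,\dots,\mathsf M-1$. Put $u_i=\prod_{j<\mathsf M}\mathbb E[A_{j,i}\mid\Pi']$. By Lemma 1, $|u_i|\le\theta^{\mathsf M-1}$ and
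$$\mathbb E[V\mid\Pi',\vec A_{\mathsf M}]=\langle\vec u,\vec A_{\mathsf M}\rangle.$$
The last message is generated from $(\Pi',\vec A_{\mathsf M})$, and $\vec A_{\mathsf M}$ is uniform and independent of $\Pi'$. By Jensen's inequality,
$$\mathbb E\big[\mathbb E[V\mid\Pi]^2\big]\le\mathbb E\langle\vec u,\vec A_{\mathsf M}\rangle^2=\mathbb E\|\vec u\|^2\le n\theta^{2\mathsf M-2}.$$
Now apply Lemma 2 to the class of non-interactive $\epsilon$-DP protocols. ∎

### D. Proof of Corollary 1

All errors in this proof are root mean squared errors, divided by $\sqrt n$, in the limit $n\to\infty$.

For the upper bound, give each monomial of $g$ the budget $\epsilon/2^{\mathsf M}$. A monomial of degree $d\ge2$ is estimated with error $O(\epsilon^{-(d-1)})$ by Theorem 1. A monomial of degree one is released by its owner with Laplace noise, as in Round 2, and its error is zero in the limit. So any function of degree at most $d$, where $d\ge1$, is estimated with error $O(\epsilon^{-(d-1)})$.

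For the lower bound, choose a monomial of degree $k$ with coefficient $\beta\ne0$. Fix the inputs of all parties outside this monomial to $+1$. Their messages can then be simulated by any remaining party. The restricted function is $\beta$ times the monomial, plus a function $g_0$ of degree at most $k-1$.

Run the given protocol together with the above protocol for $g_0$, subtract the outputs, and divide by $\beta$. The result is a $2\epsilon$-DP protocol for the $k$-party inner product. By Theorem 3, its error is $\Omega(\epsilon^{-(k-1)})$ for small $\epsilon$. The protocol for $g_0$ contributes only $O(\epsilon^{-(k-2)})$. So the given protocol has error $\Omega(\epsilon^{-(k-1)})$. ∎
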